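\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Dynamic Contracts under Ambiguous Volatility when the Agent May Shirk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I solve the contracting problem of Hansen (2021), in which the principal is averse to ambiguity about volatility, for all parameter values and for general convex penalties. Hansen's characterization assumes that a nonlinear free-boundary problem has a unique concave solution and that high effort is always optimal. The first assumption always holds. The second can fail, and without it the optimal contract takes one of five forms. I give exact conditions for each. When the liquidation value is nonnegative, a principal who rewards the agent with shirking continues to do so as her ambiguity aversion grows, while strong ambiguity aversion eliminates shirking as a punishment. I also solve the problem in which effort can react to current volatility and, under relative entropy, determine exactly when this is valuable.
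\end{abstract}

\section{Introduction}

A principal who wants an agent to work must tie his continuation payoff to a noisy cash flow. The noise is costly because it can force inefficient liquidation. It is more costly when the principal distrusts her model of its size. She can remove this exposure for a time by letting the agent shirk. Ambiguity about volatility therefore bears directly on whether effort is worth inducing.

Hansen (2021) introduces preferences in which an adversarial nature distorts volatility subject to a penalty, and applies them to the model of DeMarzo and Sannikov (2006). His main result, proposition 4.4, characterizes the optimal contract under a relative entropy penalty. It has three hypotheses: liquidation is inefficient, a nonlinear free-boundary problem has a unique strictly concave solution, and high effort is always optimal. He leaves the contract with shirking open, and suggests that the methods of Zhu (2013) could describe it.

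I remove all three hypotheses and allow general convex penalties. Theorem \ref{main} identifies the principal's value at every promised payoff and shows that the agent shirks on at most one interval of promised payoffs. There are five regimes, and all of them occur. Proposition \ref{select} determines the regime from solutions of the high-effort equation alone.

The high-effort hypothesis excludes some of the main effects of ambiguity. If the interest on the liquidation value is below the agent's flow benefit from shirking, then the hypothesis fails once ambiguity aversion is strong enough. The effect on effort need not be monotone. As ambiguity aversion rises, the same firm can go from suspending the agent after poor performance, to requiring effort at all times, to letting him rest after good performance.

Once effort varies, it also matters whether effort is set before or after nature moves. I solve both versions of the problem and, for the entropy penalty, give a necessary and sufficient condition for their values to agree.

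\subsection{Related literature}

The underlying agency model is due to DeMarzo and Sannikov (2006) and Biais et al.\ (2007). DeMarzo and Sannikov also give the test for optimality of high effort, which Hansen (2021, proposition 4.5) states under entropy. The high-effort equation under entropy and the associated worst-case volatility are Hansen's.

Apart from Hansen's, the closest paper is Zhu (2013), which solves the problem with shirking and no ambiguity. Zhu allows a general output cost of shirking, whereas I keep Hansen's technology. The quiet-life, suspension and permanent-shirking contracts are all found there. So are the ideas of pasting a work equation to a shirking equation and of using sticky Brownian motion. What is new here is the solution of the game against nature, in which the work equation is nonlinear, together with the results on how ambiguity selects the regime and on the order of moves.

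Miao and Rivera (2016) study ambiguity about the drift, and Szydlowski and Yoon (2022) study ambiguity about the cost of effort. Mastrolia and Possama\"i (2018) and Sung (2022) treat volatility ambiguity with maxmin preferences over a finite horizon, and let pay depend on quadratic variation. Rigorous treatments of related value functions include Possama\"i and Touzi (2020) and Bovo et al.\ (2026) for risk-averse agents, and Chakraborty et al.\ (2021) for dividends under drift ambiguity. I use nonanticipating strategies as in Fleming and Souganidis (1989). Holding a feedback control fixed between stopping times is a standard device; see S\^irbu (2014).

\subsection{Outline}

Section \ref{sec:setup} states the problem and section \ref{sec:contract} solves it. Section \ref{sec:effects} studies changes in ambiguity aversion and in the order of moves. Section \ref{sec:end} discusses what remains open. Proofs are in the appendix.

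\section{Setup}\label{sec:setup}

\subsection{Cash flows and preferences}

Fix $\mu,\sigma>0$, $\lambda\in(0,1)$, discount rates $\gamma>r>0$ for the agent and the principal, and a liquidation value $L\in\mathbb{R}$. Effort $a_t\in[0,1]$ gives the agent a private benefit $\lambda\mu(1-a_t)$ and generates the cash flow
\[
dY_t=\mu a_t\,dt+\sigma\nu_t\,dZ_t .
\]
Here $Z$ is a Brownian motion in a filtration satisfying the usual conditions. The filtration may also contain public randomization.

Nature chooses $\nu$ and incurs a flow penalty $\xi(\nu)$. The function $\xi:(0,\infty)\to[0,\infty]$ is convex and lower semicontinuous, with $\xi(1)=0$ and
\begin{equation}\label{growth}
\liminf_{\nu\to\infty}\xi(\nu)/\nu^2>0 .
\end{equation}
Remark \ref{degenerate} covers penalties that violate \eqref{growth}. The leading example is relative entropy,
\[
\xi_\theta(\nu)=\tfrac{\theta}{2}\left(\nu^2-1-\log\nu^2\right),\qquad\theta>0 .
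\]
The convex indicator of a compact interval containing $1$ gives the $G$-expectation of Peng (2007). The indicator of $\{1\}$ gives the model without ambiguity. A \emph{volatility process} is a positive progressively measurable $\nu$ with $\E\int_0^\infty e^{-rt}(\nu_t^2+\xi(\nu_t))\,dt<\infty$.

\subsection{Contracts}

A \emph{play} with promised payoff $w\ge0$ consists of a volatility process $\nu$, an adapted nondecreasing right-continuous compensation process $C$ with $C_{0-}=0$, a stopping time $\tau$, and progressively measurable processes $a$ and $\phi$. I require that the agent's continuation payoff
\begin{equation}\label{promise}
W_t=\E_t\int_{(t,\tau]}e^{-\gamma(t'-t)}\big(dC_{t'}+\lambda\mu(1-a_{t'})\,dt'\big)
\end{equation}
satisfy, on $[0,\tau]$,
\begin{gather}
dW_t=\big(\gamma W_t-\lambda\mu(1-a_t)\big)dt-dC_t+\phi_t(dY_t-\mu a_t\,dt),\qquad W_{0-}=w,\label{state}\\
\phi_t\ge\lambda\ \text{ if }a_t>0,\qquad\qquad\phi_t\le\lambda\ \text{ if }a_t<1.\label{IC}
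\end{gather}
Equation \eqref{state} is Hansen's restriction 4.2, imposed under every volatility process, as it is in his Hamilton-Jacobi-Bellman-Isaacs (HJBI) equation. It rules out bets on volatility between the two parties. Condition \eqref{IC} is the usual form of the incentive constraint. The principal's penalized payoff is
\[
J=\E\left[\int_{[0,\tau]}e^{-rt}\big((\mu a_t+\xi(\nu_t))\,dt-dC_t\big)+e^{-r\tau}L\right].
\]

A \emph{contract} assigns a play to every volatility process, without anticipation. That is, if $\nu=\nu'$ on $[0,T)$ for a finite stopping time $T$, then the two plays agree on $[0,T)$ and have the same $W_T$. The contract is \emph{announced} if, in addition, $a$ is right-continuous with left limits and the two plays have the same $a_T$. Effort under an announced contract can depend on the whole past, but not on current volatility. Every contract with $a\equiv1$ is announced.

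\begin{problem}\label{prob}
For each $w\ge0$, find $V(w)=\sup\inf_\nu J$, where the supremum is over announced contracts with promised payoff $w$.
\end{problem}

This formalizes Hansen's problem 4.3 with the order of moves in his HJBI equation. I write $\widehat V(w)$ for the supremum over all contracts, and find it in section \ref{sec:BI}.

\section{Optimal contract}\label{sec:contract}

Put $k=\lambda^2\sigma^2$, $\beta=r/\gamma$ and $m(p)=\mu(1+\lambda p)$. Let $s=\lambda\mu/\gamma$ be the agent's payoff from shirking forever. For a concave Lipschitz function $U$ on $[0,\infty)$, define
\[
g_U=\mu+\gamma wU'-rU,\qquad D_U=rU-\gamma(w-s)U',
\]
using the left derivative at a kink. Then $g_U+D_U=m(U')$. When $U$ is the value function, $D_U$ is the principal's flow loss from letting the agent shirk.

\subsection{High effort}

With $a=1$ and $\phi=\lambda$, the HJBI equation is $\inf_\nu\{g_U+\xi(\nu)+\frac k2\nu^2U''\}=0$. To solve it for the curvature, define
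\begin{equation}\label{psi}
\psi(g)=\inf_{\nu\ge1}\frac{2\,(g^++\xi(\nu))}{k\nu^2}.
\end{equation}
Allowing $\nu<1$ does not change the infimum. The function $\psi$ is nondecreasing, has Lipschitz constant at most $2/k$, vanishes on $(-\infty,0]$ and is concave on $[0,\infty)$. By \eqref{growth} it is positive on $(0,\infty)$. Under entropy,
\begin{equation}\label{psient}
\psi(g)=\frac{\theta}{k}\left(1-e^{-2g^+/\theta}\right),\qquad\text{with unique minimizer }\nu=e^{g^+/\theta}.
\end{equation}
The boundary conditions are that, for some payout boundary $b>0$,
\begin{equation}\label{bc}
U(0)=L,\qquad U(w)=\frac{\mu-\gamma b}{r}-(w-b)\quad\text{for }w\ge b .
\end{equation}

\begin{proposition}\label{high}
Let $L<\mu/r$. Exactly one $B\in C^2[0,\infty)$ satisfies $B''=-\psi(g_B)$ and \eqref{bc}. It has $B''<0$ on $[0,b)$, and it is the principal's value among contracts with $a\equiv1$.
\end{proposition}

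Under entropy, the equation on $[0,b]$ is equivalent to
\[
rB=\mu+\gamma wB'+\frac\theta2\log\left(1+\frac k\theta B''\right),
\]
and the conditions at $b$ are equivalent to $B'(b)=-1$ and $B''(b)=0$. So the solution that Hansen assumes always exists and is unique.

\subsection{The general case}

\begin{definition}\label{sol}
A function $F$ solves the \emph{contracting equation} if it is concave and Lipschitz, satisfies \eqref{bc}, has a locally Lipschitz derivative on $[0,\infty)\setminus\{s\}$, and
\begin{enumerate}[(i)]
\item $D_F\ge0$ everywhere and $F''\le-\psi(g_F)$ almost everywhere;
\item on $\{D_F>0\}$, $F$ is $C^2$ and $F''=-\psi(g_F)$.
\end{enumerate}
Its payout boundary is denoted by $\Wb$, and its \emph{shirking set} is $S=\{D_F=0\}$.
\end{definition}

The shirking set is located by the function
\[
\omega(p)=s+\frac{(1-\beta)\,p}{\psi(m(p))},\qquad p\ge-1 .
\]

\begin{theorem}\label{main}
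If $L\ge\mu/r$, then $V(w)=\widehat V(w)=L-w$ and immediate liquidation is optimal. If $L<\mu/r$, then the contracting equation has exactly one solution $F$, and $V=F$. This function is strictly concave on $[0,\Wb]$. The set $S$ is empty or an interval $[x,y]\subset[0,\Wb)$, and exactly one of the following holds.
\begin{enumerate}[I.]
\item \emph{High effort.} $F=B$, and $S$ has at most one point.
\item \emph{Quiet life.} $0<x<y<s$ and $x=\omega(F'(x))$.
\item \emph{Notice period.} $0=x<y<s$.
\item \emph{Suspension.} $s<x<y$ and $y=\omega(F'(y))$.
\item \emph{Permanent shirking.} $S=\{s\}$, and $F$ has a kink at $s$, where it attains its maximum value $0$. This requires $L<0$.
\end{enumerate}
In regimes II--IV, $F$ is continuously differentiable and $F(w)=c|w-s|^\beta$ on $S$ for some $c>0$.
\end{theorem}

A \emph{barrier play} pays $(w-\Wb)^+$ at time zero and afterwards pays only what is needed to reflect $W$ at $\Wb$. It liquidates when $W$ reaches zero, and it has $a\in\{0,1\}$ and $\phi=\lambda a$. Below $\Wb$, therefore,
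\[
dW_t=\begin{cases}\gamma W_t\,dt+\lambda(dY_t-\mu\,dt)&\text{while the agent works,}\\ \gamma(W_t-s)\,dt&\text{while he shirks.}\end{cases}
\]
A \emph{barrier contract} is one whose plays are barrier plays. It is specified by saying when the agent works.

\begin{proposition}\label{contracts}
Let $L<\mu/r$ and $w\ge0$.
\begin{enumerate}[(i)]
\item In regimes I, III and V, an announced barrier contract attains $V(w)$. In regime I the agent always works. In regimes III and V he works until $W$ reaches $S$ and shirks from then on.
\item In regimes II and IV, let a shirking spell start whenever $W$ is in $S$, and let it end when $W$ reaches $x-\eps$ (regime II) or $y+\eps$ (regime IV). For small $\eps>0$ this announced barrier contract guarantees $V(w)-K\eps^2$, where $K$ does not depend on $w$ or $\eps$.
\item In regimes II and IV, every barrier play with $a_t=\mathbf 1\{W_t\notin S\}$ has $J\ge V(w)$. Let $n$ be a positive Lipschitz function on $[0,\Wb]$ with $\xi\circ n$ bounded. Then such a play exists, on a suitable probability space, with $\nu=n(W)$ during work and $\nu=1$ during shirking.
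\item Under entropy, consider any play, on any probability space, in which
\[
\nu_t=e^{g_F(W_t)^+/\theta}\ \text{ when }a_t>0,\qquad\nu_t=1\ \text{ when }a_t=0 .
\]
Then $J\le V(w)$.
\end{enumerate}
\end{proposition}

In regime II, good performance takes $W$ up to $x$, where the agent is rewarded with leisure. In regime III, he stops working once $W$ falls to $y$ and is dismissed a fixed time later. In regime IV, poor performance takes $W$ down to $y$, where he is suspended while his promised payoff recovers. Regime V arises when liquidation is costly enough that the principal prefers an idle project.

The contracts in (i) and (ii) are functions of the observed cash flow. The rule in (iii) is the exact optimum that (ii) approximates. It makes $W$ sticky at one end of $S$, and under entropy it forms a saddle point with the rule in (iv). I state it in weak form because the equation for sticky Brownian motion has no strong solution (Bass, 2014; Engelbert and Peskir, 2014). I do not claim that an announced contract attains the supremum in regimes II and IV.

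\subsection{Which regime applies?}

Let $H$ solve the initial value problem $H''=-\psi(g_H)$, $H(s)=H'(s)=0$, on $[0,\infty)$.

\begin{proposition}\label{select}
Let $L<\mu/r$.
\begin{enumerate}[(i)]
\item Regime I holds if and only if $D_B\ge0$.
\item Suppose regime I does not hold. Then regime V holds if and only if $L\le H(0)$ and $H'\ge-1$ everywhere.
\item In the remaining cases $B'(s)\ne0$. If $B'(s)>0$, the regime is IV. If $B'(s)<0$, the regime is III when
\begin{equation}\label{notice}
\lambda^2\mu^2\,\psi(\mu-rL)\le r(\gamma-r)L,
\end{equation}
and II otherwise.
\item Regimes II and III require $rL<\lambda\mu$. Regime IV requires $rL<(1-\lambda)\mu$.
\end{enumerate}
\end{proposition}

Part (i) is the test of DeMarzo and Sannikov and of Hansen. By (iv), high effort is optimal under every penalty if $\max(\lambda,1-\lambda)\mu\le rL<\mu$. This covers Hansen's numerical example, in which $\mu=10$, $rL=9$ and $\lambda=0.2$.

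\begin{remark}\label{degenerate}
If \eqref{growth} fails, then $\psi\equiv0$ and $V$ is explicit. For $rL\ge\lambda\mu$ it is $L-w$. For $0<rL<\lambda\mu$ it is $L(1-w/s)^\beta$ until the slope reaches $-1$. For $L\le0$ it is $L(1-w/s)$ on $[0,s]$. In the last two cases it then continues with slope $-1$.
\end{remark}

\section{The effects of ambiguity aversion}\label{sec:effects}

\subsection{Comparative statics}

A smaller penalty means greater ambiguity aversion. Regimes II and III both use leisure in place of pay, and for these regimes the effect of ambiguity is monotone.

\begin{proposition}\label{mono}
Let $0\le L<\mu/r$ and $\xi_2\le\xi_1$. If the regime under $\xi_1$ is II, then under $\xi_2$ it is II or III. If it is III under $\xi_1$, then it is III under $\xi_2$.
\end{proposition}

\begin{proposition}\label{entropy}
Let $L<\mu/r$ and $\xi=\xi_\theta$.
\begin{enumerate}[(i)]
\item The payout boundary $\Wb$ is strictly decreasing in $\theta$, within and across regimes.
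\item For all small $\theta$, the regime is V if $L<0$, II if $L=0$, III if $0<rL<\lambda\mu$, and I if $rL\ge\lambda\mu$.
\item If $L\ge0$, there is $\theta^*\in[0,\infty]$ such that the regime is II or III for $\theta<\theta^*$, and I or IV for $\theta>\theta^*$. Moreover, $\theta^*>0$ if and only if $rL<\lambda\mu$.
\item Regime IV occurs for some parameters with $L=0$. Whenever $L\ge0$ and regime IV holds at some $\theta$, regime I holds at some smaller $\theta$.
\end{enumerate}
\end{proposition}

Part (i) extends Hansen's proposition 4.7 beyond high effort. Parts (ii) and (iv) show that all five regimes occur. They also give a firm that passes through regimes IV, I and II as $\theta$ falls. Suspension is useful only if raising the agent's promised payoff helps the principal, and under strong ambiguity aversion it no longer does.

\subsection{Bellman-Isaacs condition}\label{sec:BI}

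Suppose now that effort can react to current volatility. If nature chooses a large distortion, the principal can stop work while nature still incurs the penalty. This limits nature to distortions with $\xi(\nu)\le D_F$, and leads to
\begin{equation}\label{psihat}
\widehat\psi(g,D)=\min\left\{\frac{2\,(g^++\xi(\nu))}{k\nu^2}:\ \nu\ge1,\ \xi(\nu)\le D^+\right\}.
\end{equation}

\begin{proposition}\label{BI}
Let $L<\mu/r$. Then $\widehat V$ is the unique function that satisfies definition \ref{sol} with $\widehat\psi(g_F,D_F)$ in place of $\psi(g_F)$. Under entropy, $\widehat V=V$ on $[0,\infty)$ if and only if
\begin{equation}\label{isaacs}
\frac\theta2\left(e^{2g_B/\theta}-1\right)\le\mu(1+\lambda B')\qquad\text{on }[0,b].
\end{equation}
In particular, the two value functions differ in regimes II--V.
\end{proposition}

Hansen notes that the order of moves is irrelevant when effort is held at its high level. When effort is a choice, optimality of high effort is the inequality $g_B\le\mu(1+\lambda B')$. Condition \eqref{isaacs} is a strictly tighter inequality at every point of $[0,b)$.

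\section{Conclusion}\label{sec:end}

Hansen's contracting problem can be solved without assumptions on effort, on the liquidation value or on the solvability of its differential equation. Ambiguity about volatility affects both the payout boundary and the form of the contract, because shirking shelters the principal from the risk that she finds ambiguous.

I have kept the restriction \eqref{state} against bets on volatility. Without it, the agent's own attitude to ambiguity would enter the incentive constraint, and that problem is not treated here. I also leave open whether the values of $\theta$ that produce suspension always form an interval.

\appendix

\section{Proofs for section \ref{sec:contract}}

To treat both orders of moves together, let $Q(g,D)$ stand for either $\psi(g)$ or $\widehat\psi(g,D)$. A \emph{$Q$-solution} is a function that satisfies definition \ref{sol} with $Q(g_F,D_F)$ in place of $\psi(g_F)$. In both cases $Q$ is continuous and
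\[
\psi(g)\le Q(g,D)\le 2g^+/k .
\]
For the continuity of $\widehat\psi$, note that the feasible set in \eqref{psihat} is a compact interval $[1,\bar\nu(D^+)]$ on which $\xi$ is continuous. The function $\bar\nu$ is concave and upper semicontinuous on $[0,\infty)$, and hence continuous.

I drop the subscripts on $g$ and $D$ when the function is clear. Where $U$ is twice differentiable,
\begin{equation}\label{deriv}
g'=(\gamma-r)U'+\gamma wU'',\qquad D'=-(\gamma-r)U'-\gamma(w-s)U''.
\end{equation}
A concave $U$ that satisfies \eqref{bc} has $U'\ge-1$, so
\begin{equation}\label{bounds}
L-w\le U(w)<\frac\mu r-w,\qquad b\le\bar b:=\frac{\mu-rL}{\gamma-r},\qquad m(U')\ge m(-1)>0 .
\end{equation}
For $w>b$ it has $g=-(\gamma-r)(w-b)$ and $D\ge m(-1)$. For a $Q$-solution, $D$ is continuous even at $s$, because $F'$ is bounded.

\subsection{The differential equation}

\begin{lemma}\label{compare}
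Let $U_1,U_2$ be concave and Lipschitz, with $U_1(0)\le U_2(0)$. Suppose that $U_1'=-1$ for large $w$, that $U_2'\ge-1$, and that $U_2''\le-\psi(g_{U_2})$ almost everywhere. If $U_1-U_2$ is positive somewhere, then it has a smallest maximizer $u>0$, and there is no neighborhood of $u$ on which $U_1$ is $C^2$ with $U_1''\ge-\psi(g_{U_1})$.
\end{lemma}

\begin{proof}
The difference is eventually nonincreasing, so $u$ exists, and it is positive. Suppose there is such a neighborhood. A translate of $U_1$ touches the concave function $U_2$ from below at $u$. Hence $U_2'(u)=U_1'(u)$ and $U_2'$ is continuous at $u$. It follows that $g_{U_1}<g_{U_2}$ near $u$, so $(U_1-U_2)''\ge0$ there as a measure. A convex function with an interior maximum is constant, which contradicts the minimality of $u$.
\end{proof}

\begin{lemma}\label{volterra}
Let $h''=\alpha(w)(rh-\gamma wh')+f(w)$ on an interval with endpoint $u$, where $\alpha,f\ge0$ are bounded and measurable. Suppose that $h(u)=0$ and that the derivative of $h$ at $u$ into the interval is nonnegative. Then $h$ is nonnegative and nondecreasing in $|w-u|$. If $f>0$ away from $u$, then so is $h$.
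\end{lemma}

\begin{proof}
With $I(w)=\exp\int_u^w\gamma w'\alpha(w')\,dw'$, the equation is $(Ih')'=I(r\alpha h+f)$. Integrating twice from $u$ gives a Volterra equation with nonnegative kernel and forcing term. Successive approximation gives the claims about the sign of $h$. Integrating once then gives monotonicity.
\end{proof}

This lemma applies to differences $h=U_1-U_2$, because $\psi(g_{U_2})-\psi(g_{U_1})=\alpha(w)(rh-\gamma wh')$ with $0\le\alpha\le2/k$.

\begin{lemma}\label{exist}
Let $L<\mu/r$. There is a $C^2$ solution of $B''=-\psi(g_B)$ with \eqref{bc}, and there is a $Q$-solution. Every function of either kind has $g>0$ on $[0,b)$, and so is strictly concave on $[0,b]$.
\end{lemma}

\begin{proof}
\emph{Step 1: shooting.} Let $R(g,D)\ge0$ be Lipschitz and vanish when $g\le0\le D$. For $b\ge0$, the linear function in \eqref{bc} solves $U''=-R(g_U,D_U)$ on $[b,\infty)$. Continue it backward to a solution $U_b$ on $[0,\infty)$. This solution is concave, and $U_b(0)$ is continuous in $b$. Moreover $U_0(0)=\mu/r$ and $U_b(0)\le(\mu-(\gamma-r)b)/r$. Hence $U_b(0)=L$ for some $b\in(0,\bar b]$. The choice $R=\psi$ gives $B$.

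\emph{Step 2: penalization.} For integers $j\ge2/k$, let
\[
Q_j(\zeta)=\inf_{\zeta'\in\mathbb R^2}\{Q(\zeta')+j|\zeta-\zeta'|\}.
\]
These functions are Lipschitz, satisfy $0\le Q_j\le Q$, and converge to $Q$ locally uniformly. Step 1 with $R=Q_j+jD^-$ gives functions $F_j$ with boundaries $b_j\le\bar b$. Write $g_j=g_{F_j}$ and $D_j=D_{F_j}$.

The slopes of the $F_j$ are uniformly bounded. To see this, choose $K\ge1$ with $K\ge2(\mu/r-L)/s$ and $r(L-s)+\gamma sK/2\ge0$. Concavity and \eqref{bounds} give $F_j'(s/2)\le K$. Where $F_j'>K$ we therefore have $w<s/2$ and $D_j\ge0$. There, $-F_j''\le2g_j^+/k\le K'F_j'$ with $K'$ independent of $j$. Thus $-1\le F_j'\le Ke^{K's/2}$.

Along a subsequence, $b_j\to b$ and $F_j\to F$ uniformly, with $F_j'\to F'$ at points of differentiability. The limit is concave and Lipschitz and satisfies \eqref{bc}. Here $b>0$ because $L<\mu/r$.

On $\{D_j>0\}$ the second derivatives $F_j''=-Q_j$ are uniformly bounded, and they vanish beyond $\bar b$. By \eqref{deriv}, the functions $D_j^+$ are uniformly Lipschitz. Along a further subsequence they converge locally uniformly to a Lipschitz function $\widetilde D\ge0$. Also
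\[
j\int_0^\infty D_j^-\,dw\le\int_0^\infty(-F_j'')\,dw=F_j'(0)+1 ,
\]
so $D_F=\widetilde D$ almost everywhere. Consequently $F'=(rF-\widetilde D)/(\gamma(w-s))$ is locally Lipschitz away from $s$, and $D_F=\widetilde D\ge0$ everywhere.

Integrating $F_j''\le-Q_j(g_j,D_j)$ and passing to the limit gives $F''\le-Q(g_F,D_F)$ almost everywhere. On a compact interval in $\{D_F>0\}$, we have $F_j''=-Q_j(g_j,D_j)$ for large $j$. There $F_j'$ converges uniformly, and hence so does $F_j''$. Thus $F$ is a $Q$-solution.

\emph{Step 3: positivity of $g$.} Let $U$ be of either kind. Since $g\le0$ implies $D\ge m(-1)$, the set $\{g\le0\}$ is closed and $U$ is $C^2$ near it. On this set $U''=0$. It contains $b$, where $g=0$ and $g'=-(\gamma-r)$. So $g>0$ just below $b$.

If the set meets $[0,b)$, let $u$ be its largest point there. Then $g(u)=0$ and $0\le g'(u)=(\gamma-r)U'(u)$. But then $g(u)\ge\mu-rU(u)>0$ by \eqref{bounds}, a contradiction.
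\end{proof}

Lemma \ref{compare}, applied in both directions, shows that $B$ is unique.

\begin{lemma}\label{shape}
Every solution $F$ of the contracting equation has the form described in theorem \ref{main}. Moreover, $D(x-\eps)=O(\eps^2)$ in regime II, $D(y+\eps)=O(\eps^2)$ in regime IV, and $\omega(F'(0))\le0$ in regime III.
\end{lemma}

\begin{proof}
The function $\omega$ is strictly increasing. On $[-1,0]$ this holds because $|p|$ decreases while $\psi(m(p))$ does not. On $[0,\infty)$, write
\[
\frac{p}{\psi(m(p))}=\frac{p}{m(p)}\cdot\frac{m(p)}{\psi(m(p))}.
\]
The first factor is strictly increasing, and the second is nondecreasing by concavity of $\psi$. Since $F$ is concave,
\[
N(w)=w-\omega(F'(w))
\]
is strictly increasing. It is continuous except possibly at $s$.

The set $S$ is a compact subset of $[0,\Wb)$. Off $S$, equation \eqref{deriv} gives
\begin{equation}\label{Dprime}
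D'=-(\gamma-r)F'+\gamma(w-s)\,\psi\big(m(F')-D\big).
\end{equation}
Suppose $u\in S$ and $D>0$ immediately to one side of $u$. On that side,
\begin{equation}\label{edge}
D'(u\pm)=\gamma\,\psi\big(m(F'(u\pm))\big)\,N(u\pm).
\end{equation}
Hence $N(u+)\ge0$ if $D>0$ just to the right, and $N(u-)\le0$ if $D>0$ just to the left. A gap between two points of $S$ would contradict the strict monotonicity of $N$. So $S$ is empty, or $S=[x,y]$ with
\begin{equation}\label{ends}
N(y+)\ge0,\qquad N(x-)\le0\ \text{ if }x>0 .
\end{equation}

On each side of $s$, the equation $D=0$ integrates to $F=c|w-s|^\beta$. Suppose $x<y$. Strict concavity forces $c>0$, and then $s\notin S$ because $F$ is Lipschitz. In particular $F$ is $C^1$. On $(x,y)$ we have $g=m(F')$ and $F''=-(1-\beta)F'/(w-s)$, so
\begin{equation}\label{inside}
0\ge F''+\psi(g)=\psi(g)\,\frac{N(w)}{w-s}.
\end{equation}
If $y<s$, then $N\ge0$ on $S$. When $x>0$, \eqref{ends} gives $N(x)=0$, which is regime II. When $x=0$ we have regime III, with $\omega(F'(0))\le0$. If $x>s$, then $N\le0$ on $S$, and \eqref{ends} gives $N(y)=0$, which is regime IV. In these three cases $F\ne B$, because $N$ does not vanish identically in \eqref{inside}. At the endpoint where $N=0$, the derivative \eqref{Dprime} is Lipschitz and tends to zero by \eqref{edge}. This gives the two quadratic estimates.

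Suppose instead that $S$ has at most one point. If $F$ is $C^1$, then $F''=-\psi(g)$ extends across that point by continuity, so $F=B$. Otherwise $S=\{s\}$ and $F$ has a kink at $s$. Whenever $S=\{s\}$, the identity $\omega(0)=s$ and \eqref{ends} give
\begin{equation}\label{peak}
F(s)=0,\qquad F'(s+)\le0\le F'(s-).
\end{equation}
Strict concavity then implies $L<0$.
\end{proof}

\subsection{Verification}

Let $U$ be concave and Lipschitz, with $U(0)=L$ and $U'\ge-1$. Let $z\ge0$ be a Borel function with $U''\le-z$ almost everywhere. For any play, define
\begin{align*}
\Pi_t&=\int_{[0,t]}e^{-rt'}\big((\mu a_{t'}+\xi(\nu_{t'}))\,dt'-dC_{t'}\big)+e^{-rt}U(W_t),\\
\Lambda_t&=a_t\,m(U'(W_t))-D_U(W_t)+\xi(\nu_t)-\tfrac12\sigma^2\phi_t^2\nu_t^2\,z(W_t).
\end{align*}
Extend $U$ linearly below zero. The Meyer-It\^o and occupation time formulas (Protter, 2005, chapter IV, theorem 70 and its corollary 1) give
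\begin{equation}\label{ito}
\Pi_t\le U(w)+\int_0^te^{-rt'}\Lambda_{t'}\,dt'+\int_0^te^{-rt'}U'(W_{t'})\,\sigma\phi_{t'}\nu_{t'}\,dZ_{t'},\qquad t\le\tau .
\end{equation}
Three nonpositive terms have been dropped. They come from continuous payments, through $-(1+U')\,dC$; from lump sums, through $U(W_t)-U(W_{t-})-\Delta C_t$; and from local time integrated against the measure $U''+z\,dw$.

\begin{lemma}\label{tail}
If $\Lambda\le\eta$ on $[0,\tau)$ for a constant $\eta\ge0$, then $J\le U(w)+\eta/r$.
\end{lemma}

\begin{proof}
Take bounded stopping times $\rho_j\uparrow\infty$ that localize the stochastic integral. Then $\E\Pi_{\rho_j\wedge\tau}\le U(w)+\eta/r$. On $\{\tau\le\rho_j\}$, $\Pi_\tau$ is the realized payoff, since $W_\tau=0$. On $\{\tau>\rho_j\}$, equation \eqref{promise} and $r<\gamma$ show that the remaining payments cost the principal at least $W_{\rho_j}-s$ in conditional present value. Since $U(W)\ge L-W$,
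\[
J\le\E\Pi_{\rho_j\wedge\tau}+\left(\frac\mu r+2|L|+s\right)\E e^{-r\rho_j}+\E\int_{\rho_j}^\infty e^{-rt}\xi(\nu_t)\,dt .
\]
The last two terms tend to zero.
\end{proof}

\begin{lemma}\label{upper}
Let $U$ be concave, Lipschitz and $C^1$ away from $s$, with $U(0)=L$ and $U'=-1$ for large $w$. Suppose that $D_U\ge0$ and that $U''\le-Q(g_U,D_U)$ almost everywhere. Then $V\le U$ if $Q=\psi$, and $\widehat V\le U$ if $Q=\widehat\psi$. For $Q=\psi$ and contracts with $a\equiv1$, the bound holds without the condition $D_U\ge0$.
\end{lemma}

\begin{proof}
\emph{Step 1: extra curvature.} Fix $\eps\in(0,1)$, and fix $b$ such that $g\le0$ on $[b,\infty)$. The function $z=Q(g,D)$ is bounded, vanishes on $[b,\infty)$, and is continuous except possibly at $s$. Choose a continuous $\tilde z>z$ with $\int_0^\infty(1+u)(\tilde z-z)\,du\le\eps$, and put
\[
\chi(w)=\int_0^\infty\min(w,u)\,\big(\tilde z(u)-z(u)\big)\,du .
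\]
Then $\chi(0)=0$, $0\le\chi\le\eps$, $0\le w\chi'\le\eps$ and $(U+\chi)''\le-\tilde z$. The drift in \eqref{ito} for the pair $(U+\chi,\tilde z)$ therefore satisfies
\begin{equation}\label{drift}
\widetilde\Lambda\le a\,m(U'(W))-D_U(W)+\xi(\nu)-\tfrac12\sigma^2\phi^2\nu^2\tilde z(W)+\gamma\eps .
\end{equation}

\emph{Step 2: a feedback rule for nature.} For each $u$, the definition of $Q$ provides $\nu\ge1$ with $g(u)+\xi(\nu)<\frac k2\nu^2\tilde z(u)$. If $Q=\widehat\psi$, it can be chosen with $\xi(\nu)<D(u)+\eps$ as well. These inequalities persist near $u$, because $g$ is upper semicontinuous and $D$ and $\tilde z$ are continuous. Cover $[0,b+1]$ by finitely many such neighborhoods, and use $\nu=1$ above $b+1$. This gives $\delta\in(0,\eps)$ and a Borel function $n$ with finitely many values such that, whenever $|u'-u|\le\delta$,
\begin{equation}\label{robust}
g(u')+\xi(n(u))\le\tfrac k2n(u)^2\tilde z(u'),\qquad\text{and}\quad\xi(n(u))\le D(u')+\eps\ \text{ if }Q=\widehat\psi .
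\end{equation}

\emph{Step 3: announced contracts.} Let $Q=\psi$ and fix an announced contract. Start from $T_0=0$ and $\nu^0\equiv1$. Given $T_j$ and $\nu^j$, read $(W_{T_j},a_{T_j})$ from the play assigned to $\nu^j$. Let $\nu^{j+1}=\nu^j$ before $T_j$. From $T_j$ on, let $\nu^{j+1}$ equal $n(W_{T_j})$ if $a_{T_j}>\delta$, and $1$ otherwise. By nonanticipation, this change does not affect $(W_{T_j},a_{T_j})$. In the play assigned to $\nu^{j+1}$, put
\[
T_{j+1}=(T_j+1)\wedge\inf\{t>T_j:\ |W_t-W_{T_j}|>\delta\ \text{ or }\ |a_t-a_{T_j}|>\delta\}.
\]
Let $\nu=\nu^{j+1}$ on $[T_j,T_{j+1})$, and let $\nu=1$ from $\sup_jT_j$ on. This is a volatility process, and its play has the same $(W,a)$ as that of $\nu^{j+1}$ on $[0,T_{j+1}]$. These paths have left limits, so $T_j\to\infty$ almost surely.

Consider $t\in[T_j,T_{j+1})$ with $t<\tau$. If $a_{T_j}>\delta$, then $a_t>0$ and so $\phi_t\ge\lambda$. Since $a\,m(U')-D\le g$, equations \eqref{drift} and \eqref{robust} give $\widetilde\Lambda_t\le\gamma\eps$. Otherwise $a_t\le2\eps$ and $\nu_t=1$, and $D\ge0$ gives $\widetilde\Lambda_t\le(2m(U'(0))+\gamma)\eps$. This second case does not arise if $a\equiv1$. Lemma \ref{tail} now gives $J\le U(w)+K\eps$, with $K$ independent of $\eps$ and of the contract. Let $\eps\to0$.

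\emph{Step 4: general contracts.} Let $Q=\widehat\psi$. Repeat the construction, tracking only $W$ and always choosing $n(W_{T_j})$. When $a_t>0$ we again have $\widetilde\Lambda_t\le\gamma\eps$. When $a_t=0$, the second inequality in \eqref{robust} gives $\widetilde\Lambda_t\le(1+\gamma)\eps$. Conclude as before.
\end{proof}

Barrier rules produce valid plays. Indeed, \eqref{IC} is immediate, and \eqref{promise} follows from \eqref{state} because $W$ is bounded and $\int e^{-\gamma t}\phi\,\nu\,dZ$ is an $L^2$-bounded martingale.

\begin{lemma}\label{lower}
Let $U$ be $B$ or a $Q$-solution, and consider a barrier play with the payout boundary of $U$. If $U$ has a kink at $s$, assume that $W$ has zero local time at $s$. Then
\[
J=U(w)+\E\int_0^\tau e^{-rt}\Lambda_t\,dt,\qquad
\Lambda=\begin{cases}g(W)+\xi(\nu)+\frac k2\nu^2U''(W)&\text{if }a=1,\\ \xi(\nu)-D(W)&\text{if }a=0.\end{cases}
\]
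\end{lemma}

\begin{proof}
Take $z=-U''$. Payments occur only where $U'=-1$, and $U'$ is locally Lipschitz away from a possible kink at $s$. So \eqref{ito} is an equality. Its stochastic integral is bounded in $L^2$, and $U(W)$ is bounded. Take expectations at $t\wedge\tau$ and let $t\to\infty$.
\end{proof}

\subsection*{Proof of proposition \ref{high}}

Lemmas \ref{compare} and \ref{exist} give existence, uniqueness and $B''<0$ on $[0,b)$. Lemma \ref{upper} bounds the high-effort value by $B$. For the reverse bound, \eqref{psi} gives
\begin{equation}\label{work}
g+\xi(\nu)-\tfrac k2\nu^2\psi(g)\ge0\qquad\text{for all }g\ge0\text{ and }\nu>0 .
\end{equation}
By lemma \ref{lower}, the barrier contract with $a\equiv1$ guarantees $B(w)$. \qed

\subsection*{Proof of theorem \ref{main} and proposition \ref{contracts}}

If $L\ge\mu/r$, then $U=L-w$ has $g\le0$ and $D>0$. Lemma \ref{upper} gives $V\le\widehat V\le L-w$. Paying $w$ and liquidating at once attains this bound.

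Let $L<\mu/r$. A solution of the contracting equation exists by lemma \ref{exist}. Let $F$ be any solution. Lemmas \ref{exist} and \ref{shape} give its form, and lemma \ref{upper} gives $V\le F$.

Consider the contracts in parts (i) and (ii) of proposition \ref{contracts}. Each spell is determined path by path from $Y$. In (ii), each shirking spell lasts at least a fixed positive time, so the switches do not accumulate. These contracts are therefore announced. In regime V, $W$ is constant after it first reaches $s$, so it has no local time there and lemma \ref{lower} applies.

Work takes place only where $F''=-\psi(g)$ and $g\ge0$, so $\Lambda\ge0$ during work by \eqref{work}. In (i), $W$ stays in $S$ during shirking, so $\Lambda\ge0$ then too. In (ii), lemma \ref{shape} gives $\Lambda\ge-D(W)\ge-rK\eps^2$ during shirking. The contracts thus guarantee $F(w)$ and $F(w)-K\eps^2$ respectively. Hence $V=F$, which also proves that $F$ is unique. This establishes the theorem and parts (i) and (ii).

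In a play as in (iii), the same argument gives $\Lambda\ge0$ at all times, so $J\ge F(w)$. To construct such a play, I use the classical time change for sticky diffusions. Let $e=x$ in regime II and $e=y$ in regime IV. Before $W$ reaches $e$, the rule prescribes at most one working spell and one deterministic spell. It therefore suffices to start at $e$.

Extend $n$ as a constant below zero, and take independent Brownian motions $Z^1$ and $Z^2$. Let $X$ start at $e$ and solve
\[
dX=\gamma X\,dt+\lambda\sigma n(X)\,dZ^1-dC^1+\gamma(e-s)\,d\ell
\]
in $(-\infty,x]$ (regime II) or $[y,\Wb]$ (regime IV). The nondecreasing processes $\ell$ and $C^1$ reflect $X$ at $e$ and $\Wb$ respectively, with $C^1=0$ in regime II. In both regimes $\gamma(e-s)$ points into the interval, so this is a standard reflected equation with Lipschitz coefficients.

Let $A$ be the inverse of $t\mapsto t+\ell_t$, and put $W_t=X_{A_t}$ and $C_t=C^1_{A_t}$. The nondegenerate process $X$ spends zero time at $e$, and $\ell$ grows only there. Hence
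\[
A_t=\int_0^t\mathbf 1\{W_{t'}\ne e\}\,dt',\qquad\ell_{A_t}=\int_0^t\mathbf 1\{W_{t'}=e\}\,dt' .
\]
By L\'evy's theorem, $Z_t=Z^1_{A_t}+\int_0^t\mathbf 1\{W=e\}\,dZ^2$ is a Brownian motion in the time-changed filtration of $Z^1$ enlarged by that of $Z^2$. Stopped at zero, $W$ satisfies \eqref{state} with the required $a$, $\phi$ and $\nu$.

For (iv), take $U=F$ and $z=\psi(g)$ in \eqref{ito}. If $a>0$, then $\phi\ge\lambda$, and \eqref{psient} gives $\Lambda\le g-g^+\le0$. If $a=0$, then $\Lambda\le-D\le0$. Apply lemma \ref{tail}. \qed

\subsection*{Proof of proposition \ref{select}}

(i) If $D_B\ge0$, then $B$ solves the contracting equation, so $F=B$. The converse follows from $D_F\ge0$.

(ii) Outside regime I, regime V is equivalent to $F(s)=0$. Suppose $F(s)=0$, and put $h=H-F$. By \eqref{peak}, lemma \ref{volterra} applies on each side of $s$. It gives $H(0)\ge L$, and $H'\ge F'\ge-1$ to the right of $s$. To the left of $s$, $H'\ge0$ by concavity.

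Conversely, suppose $L\le H(0)$ and $H'\ge-1$. We have $D_H(s)=0$, and \eqref{deriv} gives $(w-s)D_H'\ge0$. So $D_H\ge0$. If $F-H$ were positive somewhere, lemma \ref{compare} would place its smallest maximizer $u$ in $S$. Either $u=s$ or $F'(u)=H'(u)$. In both cases $D_H(u)<D_F(u)=0$, which is impossible. Hence $F(s)\le H(s)=0$, while $rF(s)=D_F(s)\ge0$.

(iii) In regimes II--IV, lemma \ref{compare} gives $B\le F$, and we know that $B\ne F$. By the same lemma, the smallest maximizer $u$ of $F-B$ lies in $S$. Since $F=c|w-s|^\beta$ on $S$,
\begin{equation}\label{witness}
B'(u)=F'(u),\qquad(u-s)B'(u)>0,\qquad D_B(u)<0 .
\end{equation}
Concavity now gives $B'(s)>0$ in regime IV, and $B'(s)<0$ in regimes II and III.

Put $p_0=-rL/(\lambda\mu)$. When $p_0\ge-1$, condition \eqref{notice} is equivalent to $\omega(p_0)\le0$. In regime III, $D_F(0)=0$ gives $p_0=F'(0)>-1$, so \eqref{notice} holds by lemma \ref{shape}. For the other regimes, take $u\in S$ and $p=F'(u)$. Concavity gives $F(u)\ge L+up$, so
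\begin{equation}\label{tangent}
0=D_F(u)\ge rL+\lambda\mu p-(\gamma-r)up .
\end{equation}
In regime II, take $u=x$. Then $-1<p<0$, and \eqref{tangent} gives $p<p_0$. Hence $\omega(p_0)>\omega(p)=x>0$, and \eqref{notice} fails.

(iv) In regimes II and III we have just seen that $p_0>-1$, that is, $rL<\lambda\mu$. In regime IV there is nothing to prove unless $L>0$. In that case $p>0$ and \eqref{tangent} give $\lambda\mu<(\gamma-r)u<(\gamma-r)\bar b=\mu-rL$. \qed

\subsection*{Proof of remark \ref{degenerate}}

The proofs of lemmas \ref{tail} and \ref{upper} for $Q=\psi$ do not use \eqref{growth}. Direct substitution shows that each stated function $U$ is concave and has $D_U\ge0$. So $V\le U$.

For the reverse bound, pay the agent at time zero down to the left end of the region where $U'=-1$, if $w$ lies above it. If $rL\ge\lambda\mu$, liquidate. If $0<rL<\lambda\mu$, let him shirk until $W=0$. If $L\le0$, let him work until $W$ reaches $0$ or $s$, and let him shirk forever at $s$. Then $D_U=0$ during shirking, while $U''=0$ and $g_U>0$ during work. The computation in lemma \ref{lower} gives $J\ge U(w)$. \qed

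\section{Proofs for section \ref{sec:effects}}

\subsection*{Proof of proposition \ref{mono}}

For $L\ge0$, the regime is II or III if and only if
\begin{equation}\label{reward}
B'(u)<0\quad\text{and}\quad D_B(u)<0\qquad\text{for some }u .
\end{equation}
Necessity is \eqref{witness}. Conversely, \eqref{reward} excludes regime I, and $L\ge0$ excludes regime V. In regime IV, $B$ has its maximum at some $u_0>s$, where $D_B(u_0)=rB(u_0)>0$. By \eqref{deriv}, $D_B$ is nondecreasing on $[u_0,\infty)$, so \eqref{reward} fails.

It remains to pass \eqref{reward} from $\xi_1$ to $\xi_2$. I compare the high-effort solutions $B_1$ and $B_2$ at points of equal slope. Since $\psi_2\le\psi_1$, lemma \ref{compare} gives $B_2\le B_1$. For $p\in[-1,0]$, let $G_i(p)=\max_{w\ge0}\{B_i(w)-pw\}$, and let $w_i(p)$ be the smallest maximizer. Then $G_2\le G_1$, $G_i'=-w_i$, and
\[
g_i(p):=g_{B_i}(w_i(p))=\mu-rG_i(p)+(\gamma-r)\,p\,w_i(p).
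\]
The function $w_i$ is continuous on $[-1,0]$ and piecewise $C^1$ on $(-1,0]$. Its derivative is $-1/\psi_i(g_i)$ for $p<B_i'(0)$, and zero for $p>B_i'(0)$. Put
\[
h=g_2-g_1=r(G_1-G_2)+(\gamma-r)\,p\,(w_2-w_1),
\]
and note that $h(-1)=0$.

Suppose $h(p)<0$. The last expression forces $w_2>w_1\ge0$. Also $0<\psi_2(g_2)\le\psi_1(g_1)$, so $w_2'\le w_1'$ wherever both derivatives exist. At such a point
\[
h'=\gamma(w_2-w_1)+(\gamma-r)\,p\,(w_2'-w_1')>0 .
\]
Thus $h$ increases on any interval where it is negative. Since $h(-1)=0$, it follows that $h\ge0$.

Now let $u$ satisfy \eqref{reward} for $B_1$. Then $p=B_1'(u)$ lies in $(-1,0)$ and $u=w_1(p)$. At $u_2=w_2(p)$ we have $B_2'(u_2)\le p<0$ and
\[
D_{B_2}(u_2)\le m(p)-g_2(p)\le m(p)-g_1(p)=D_{B_1}(u)<0 .
\]
So \eqref{reward} holds for $B_2$. Finally, \eqref{notice} is preserved when $\psi$ decreases. \qed

\subsection*{Proof of proposition \ref{entropy}}

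(i) Let $\theta_1>\theta_2$. The payoff $J$ is nondecreasing in $\theta$, so $F_1\ge F_2$. For large $w$ we have $F_i(w)+w=(\mu-(\gamma-r)\Wb_i)/r$, so $\Wb_1\le\Wb_2$. Suppose the boundaries are equal. Then $h=F_2-F_1$ and $h'$ vanish at the common boundary. Just below it,
\[
h''=\big[\psi_1(g_{F_1})-\psi_1(g_{F_2})\big]+\big[\psi_1(g_{F_2})-\psi_2(g_{F_2})\big].
\]
The second bracket is positive, since \eqref{psient} is strictly increasing in $\theta$ for $g>0$. Lemma \ref{volterra} gives $h>0$ there, a contradiction.

(ii) Since $\psi\le\theta/k$, we have $-1\le B'\le-1+\theta\bar b/k$. For small $\theta$, then, $B'(s)<0$, which excludes regime IV. If $rL\ge\lambda\mu$, proposition \ref{select} leaves only regime I. If $rL<\lambda\mu$, then $D_B(0)=rL+\lambda\mu B'(0)<0$ for small $\theta$, which excludes regime I. Condition \eqref{notice} fails if $L=0$, and it holds for small $\theta$ if $L>0$.

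Let $L<0$. For small $\theta$ we have $H(0)\ge-\theta s^2/(2k)\ge L$. For $w>s$, we have $|H'|\le\theta w/k$ and $H\ge(w-s)H'\ge wH'$. The latter gives $g_H\le\mu-(\gamma-r)w|H'|$. So $|H'|$ can increase only where $w|H'|<\mu/(\gamma-r)$, and at such points
\[
|H'|^2\le\frac{\theta\mu}{k(\gamma-r)} .
\]
Hence $H'\ge-1$ for small $\theta$, and the regime is V.

(iii) This follows from part (ii), proposition \ref{mono} and proposition \ref{select}(iv).

(iv) Let $L=0$ and fix $\mu,r,\gamma$ and $\theta$. The function $B$ depends on $(\lambda,\sigma)$ only through $k$. If $B'(0)\le0$, then $B\le0$ and $g_B\ge\mu-\gamma w$, so
\[
1\ge\int_0^\infty(-B'')\,dw\ge\int_0^{\mu/\gamma}\psi(\mu-\gamma w)\,dw .
\]
The right side is proportional to $1/k$. We can therefore fix a small $k$ for which $B'(0)>0$. Since $r<\gamma$, we then have $rB(u)<\gamma uB'(u)$ for some small $u>0$. Now take $\lambda$ small and $\sigma=\sqrt k/\lambda$. Then $D_B(u)=rB(u)-\gamma uB'(u)+\lambda\mu B'(u)<0$ and $B'(s)>0$, which is regime IV.

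For the last claim, note that $B'(s)$ is continuous in $\theta$. Indeed, if $\theta_j\to\theta$, the payout boundaries lie in $[0,\bar b]$. By continuous dependence for the backward equation, each limit point yields a solution at $\theta$, and that solution is unique. Now $B'(s)$ is positive in regime IV and negative for small $\theta$, so it vanishes at some $\theta$ in between. For $L\ge0$, proposition \ref{select} leaves only regime I at that $\theta$. \qed

\subsection*{Proof of proposition \ref{BI}}

A $\widehat\psi$-solution exists by lemma \ref{exist}. Let $U$ be any such solution. Lemma \ref{upper} gives $\widehat V\le U$.

For the reverse bound, fix $\eps>0$ and use the following barrier contract. Let $T_0=0$, and let $T_{j+1}$ be the first time after $T_j$ at which $D(W)$ has moved by $\eps$. On $[T_j,T_{j+1})$, set
\[
a_t=\mathbf 1\{\xi(\nu_t)\le D(W_{T_j})-2\eps\}.
\]
The times $T_j$ cannot accumulate, since $\int a\nu\,dZ$, and therefore $W$, would have a limit at the accumulation time. The rule is nonanticipating, so it defines a contract.

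During work, $\xi(\nu_t)\le D(W_t)-\eps$. In particular $D(W_t)\ge\eps$, so $U''=-\widehat\psi(g,D)$ at $W_t$. A kink at $s$ requires $D(s)=0$. In that case $W$ accrues no quadratic variation near $s$, and hence no local time at $s$. So lemma \ref{lower} applies.

During work $\Lambda\ge0$. This follows from \eqref{psihat} if $\nu_t\ge1$, and from $\widehat\psi\le2g/k$ if $\nu_t<1$. During shirking $\Lambda=\xi(\nu_t)-D(W_t)\ge-3\eps$. The contract therefore guarantees $U(w)-3\eps/r$. Hence $\widehat V=U$, which also proves uniqueness.

Under entropy, $\xi_\theta(e^{g/\theta})=\frac\theta2(e^{2g/\theta}-1)-g$. So \eqref{isaacs} says that
\begin{equation}\label{feasible}
\xi_\theta(e^{g/\theta})\le D
\end{equation}
for the function $B$ on $[0,b]$. If it holds, then $D_B\ge0$ and the minimizer in \eqref{psient} is feasible in \eqref{psihat}. Then $B$ solves both equations, and $\widehat V=B=V$.

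Conversely, suppose $\widehat V=V=F$. Then $\widehat\psi(g,D)=\psi(g)$ on $[0,\Wb]\setminus S$. The minimizer in \eqref{psient} is unique, so \eqref{feasible} holds for $F$ on that set. If $S$ were nonempty, letting $w\downarrow\max S$ would give $D\to0$ and $\lim g\ge m(-1)>0$, contradicting \eqref{feasible}. So $S$ is empty, $F=B$, and \eqref{isaacs} holds. \qed

\end{document}
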